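\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{conjB}{Conjecture B}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\J}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Weyl}{\mathfrak{W}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\cpa}[1]{\C\langle\langle #1\rangle\rangle}

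\title{Quivers with potentials and Cremona transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chang and Zhang conjectured that inside a mutation class of non-degenerate quivers with potentials the quiver determines the potential, and that every cluster automorphism comes from an auto-equivalence of the generalized cluster category. We disprove both conjectures, using quivers on which mutations act on potentials as Cremona transformations act on configurations of points.

On a quiver with thirteen vertices, every non-degenerate potential is mutation equivalent to infinitely many potentials with pairwise non-isomorphic Jacobian algebras, and the cluster automorphisms induced by linear auto-equivalences have infinite index. On a quiver with eight vertices, the non-degenerate potentials are those whose leading terms define smooth cubic surfaces. They are all Jacobi-finite, and each is a counterexample to both conjectures. Finally we prove a corrected statement for all connected quivers: for a generic potential, every cluster automorphism is induced by an auto-equivalence which is semilinear over the ground field.
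\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A skew-symmetric cluster algebra $\A_Q$ in the sense of Fomin and Zelevinsky \cite{FZ02} is built from a quiver $Q$ alone. Its additive categorification needs a further choice, namely a non-degenerate potential $W$ in the sense of Derksen, Weyman and Zelevinsky \cite{DWZ08}. This gives the generalized cluster category $\CC_{(Q,W)}$ of Amiot \cite{A09}; see \cite{KY11,P11} for the case of an infinite dimensional Jacobian algebra. In this paper we ask whether $W$ can be chosen so that the symmetries of $\A_Q$ survive in $\CC_{(Q,W)}$.

The symmetries in question form the cluster automorphism group $\Aut(\A_Q)$ of \cite{ASS12}. When $Q$ is acyclic, they all come from the cluster category \cite{ASS12}. Chang and Zhang \cite{CZ} proved the same for Grassmannian cluster algebras. Using a criterion of \cite{GLS16}, they showed that these quivers carry only one non-degenerate potential up to right equivalence. They then proposed two general conjectures \cite[Conjectures 3.3 and 3.2]{CZ}.

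\begin{conjA}
Let $(Q,W)$ and $(Q',W')$ be mutation equivalent and non-degenerate. If $Q'\cong Q$, then $(Q',W')$ and $(Q,W)$ are right equivalent. If $Q'\cong Q^{op}$, then $(Q',W')$ and $(Q^{op},W^{op})$ are right equivalent.
\end{conjA}

\begin{conjB}
Every cluster automorphism of $\A_Q$ is induced by a covariant or contravariant triangle auto-equivalence of $\CC_{(Q,W)}$.
\end{conjB}

We show that both are false. Moreover, they cannot be repaired by choosing a special potential, or by allowing a finite ambiguity.

For $2\le k\le n-2$, let $Q_{k,n}$ be the quiver with vertices $u,v,1,\dots,n$ and arrows
\[
u\longrightarrow a\longrightarrow v\quad(1\le a\le k),\qquad v\longrightarrow b\longrightarrow u\quad(k<b\le n).
\]
The coefficients of the $4$-cycles in a non-degenerate potential $W$ form a $k\times(n-k)$ matrix. We read it as a torus orbit in the Grassmannian $\Gr(k,n)$, that is, as a configuration $c(W)$ of $n$ points in $\PP^{k-1}$. The counterexamples come from the following compatibility; see Theorem \ref{thm:compatible} and Corollary \ref{cor:stable}.

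\begin{Theorem}
Every permutation of the $n$ points, and the standard Cremona transformation centered at any $k$ of them, is realized by a sequence of mutations followed by a relabeling which takes $Q_{k,n}$ to itself. This sequence changes $c(W)$ by the given transformation for every non-degenerate $W$.
\end{Theorem}

These transformations generate Coble's action of the Weyl group of type $T_{2,k,n-k}$. For $k=3$ its finite orbits were classified by Cantat and Dolgachev \cite{CD12}. This leads to our main result; see Theorems \ref{thm:nonunique} and \ref{thm:index}.

\begin{Theorem}\label{intro:infinite}
Let $k\ge3$ and $n-k\ge8$, let $Q=Q_{k,n}$, and let $W$ be any non-degenerate potential on $Q$.

(1) Up to relabeling, the mutation class of $(Q,W)$ contains infinitely many potentials on $Q$ with pairwise non-isomorphic Jacobian algebras.

(2) The cluster automorphisms induced by $\C$-linear auto-equivalences of $\CC_{(Q,W)}$ form a subgroup of infinite index in $\Aut(\A_Q)$.
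\end{Theorem}

The conjectures also fail for Hom-finite categories; see Theorems \ref{thm:cubic}, \ref{thm:nonunique} and \ref{thm:index}.

\begin{Theorem}\label{intro:cubic}
A potential $W$ on $Q=Q_{3,6}$ is non-degenerate if and only if its $4$-cycles define six points of $\PP^2$ whose blow-up is a smooth cubic surface. Every such $W$ is Jacobi-finite and has the following properties.

(1) Some mutation equivalent potential on $Q$ has a Jacobian algebra which is neither isomorphic nor anti-isomorphic to that of $W$.

(2) The cluster automorphisms induced by $\C$-linear auto-equivalences have index at least $80$. If the six points are rational, this holds even when the auto-equivalences are not required to be $\C$-linear.
\end{Theorem}

Some hypothesis like rationality is needed in the last sentence. Call a potential \emph{generic} if, up to right equivalence, its coefficients are algebraically independent over $\Q$. We prove the following corrected form of Conjecture B; see Theorem \ref{thm:generic}.

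\begin{Theorem}
Let $Q$ be any connected quiver without loops or $2$-cycles, and let $W$ be a generic potential. Then every cluster automorphism of $\A_Q$ is induced by a covariant or contravariant triangle auto-equivalence of $\CC_{(Q,W)}$ which is semilinear with respect to an automorphism of the field $\C$.
\end{Theorem}

One question is left open. For Jacobi-finite potentials the index can be arbitrarily large (Remark \ref{rem:large}), but we do not know whether it can be infinite.

Several ingredients have earlier counterparts. Potentials depending on blown-up points of $\PP^2$ are familiar from gauge theories on del Pezzo surfaces, see for example Wijnholt \cite{W05}. The mutations of such potentials are studied in \cite{BS10,NV26}, and related moduli spaces in \cite{OU25}. Groups of Cremona isometries have been realized by quiver mutations in \cite{BGM18,Z19,M20}, where they act on cluster varieties; here we follow the action on potentials. The case $k=2$ is related to weighted projective lines, whose auto-equivalences are known to depend on the position of the weighted points \cite{LM00}. Finally, the idea of using an infinite Cremona orbit to obtain infinitely many non-isomorphic objects with equivalent derived categories appears in Lesieutre's work on rational threefolds \cite{L15}.

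Section \ref{sec:prelim} collects the facts we need on potentials and on point configurations. In Section \ref{sec:config} we compute the mutations of potentials on $Q_{k,n}$, treat $Q_{3,6}$ in detail, and disprove Conjecture A. Section \ref{sec:app} contains the results on auto-equivalences.

\section*{Conventions}
The ground field is $\C$, and $[n]=\{1,\dots,n\}$. Quivers are finite, and paths are composed from right to left. A quiver is \emph{$2$-acyclic} if it has no loops and no $2$-cycles. Potentials are taken up to cyclic equivalence. Functors are $\C$-linear unless we say otherwise.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quivers with potentials}\label{subsec:QP}
We follow \cite{DWZ08}. Let $\cpa{Q}$ be the complete path algebra, $\m$ its arrow ideal, and $\J(Q,W)$ the Jacobian algebra of a quiver with potential (QP) $(Q,W)$. The QP is \emph{Jacobi-finite} if $\J(Q,W)$ is finite dimensional.

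\medskip
\noindent\emph{Mutations:}
The pre-mutation at a vertex $i$ adds an arrow $[\alpha\beta]$ for each path $\alpha\beta$ through $i$, reverses the arrows at $i$, and replaces $W$ by $[W]+\sum[\alpha\beta]\beta^*\alpha^*$. By the splitting theorem \cite[Theorem 4.6]{DWZ08}, any QP is right equivalent to the direct sum of a trivial QP and a reduced QP, each unique up to right equivalence. The mutation $\mu_i(Q,W)$ is the reduced part of the pre-mutation. It is an involution on right equivalence classes, and it preserves Jacobi-finiteness \cite[Theorem 5.7, Corollary 6.6]{DWZ08}.

A QP is \emph{non-degenerate} if it and all its iterated mutations are $2$-acyclic. Every $2$-acyclic quiver has a non-degenerate potential \cite[Corollary 7.4]{DWZ08}.

We use the construction of \cite[Section 7]{DWZ08} in the following form. Regard the coefficients of a potential as variables $\mathbf t=(t_c)$, indexed by the cycles of $Q$ up to rotation.

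\begin{lemma}\label{lem:regular}
Let $Q$ be $2$-acyclic, and let $V$ be a potential such that $\mu_i(Q,V)$ is $2$-acyclic. There are a polynomial $D\in\Z[\mathbf t]$ with $D(V)\ne0$, and a potential $H$ on $\mu_i(Q)$ with coefficients in $\Z[\mathbf t,D^{-1}]$, such that $\mu_i(Q,W)$ is right equivalent to $(\mu_i(Q),H(W))$ whenever $D(W)\neq0$.
\end{lemma}
\begin{proof}
The quadratic part of the pre-mutation is given by one matrix for each pair of vertices, with entries among the $t_c$. The hypothesis says that these matrices have maximal rank at $V$. In each of them choose a maximal minor which is nonzero at $V$, and let $D$ be the product.

Over $\Z[\mathbf t,D^{-1}]$, a linear change of arrows brings the quadratic part to the form $\sum\eta_j\xi_j$ with distinct arrows $\xi_j,\eta_j$. The remaining arrows form $\mu_i(Q)$. The substitutions which remove the $\xi_j,\eta_j$ from the higher terms \cite[Lemmas 4.7 and 4.8]{DWZ08} involve no division and converge $\m$-adically. So they can be made over this ring, and they commute with specialization.
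\end{proof}

\noindent\emph{Gradings and deformation spaces:}
The deformation space $\Def(Q,W)$ is the quotient of $\J(Q,W)$ by the closed span of the commutators and the vertex idempotents. It is invariant under mutation \cite[Proposition 6.9]{DWZ08}. For the pre-mutation, the isomorphism sends a cycle $c$ to the cycle $[c]$.

Suppose that the arrows have integer degrees and $W$ is homogeneous of degree $d$. For $\beta$ ending and $\alpha$ starting at $i$, put
\[
\deg[\alpha\beta]=\deg\alpha+\deg\beta,\qquad\deg\alpha^*=-\deg\alpha,\qquad\deg\beta^*=d-\deg\beta .
\]
The pre-mutation is then homogeneous of degree $d$, and the splitting can be made by a degree preserving right equivalence \cite[Section 6]{AO14}. Hence $\mu_i(Q,W)$ has a representative which is homogeneous of degree $d$, and the isomorphism of deformation spaces preserves degrees.

\medskip
\noindent\emph{Mutation loops:}
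A \emph{mutation loop} of $Q$ is a pair $\ell=(\mu,\iota)$ of a sequence of mutations $\mu$ and an isomorphism $\iota:Q\to\mu(Q)$. For non-degenerate $W$, pulling back the potential of $\mu(Q,W)$ along $\iota$ gives a non-degenerate potential $W^\ell$ on $Q$. It is well defined up to right equivalence. Mutation loops can be concatenated.

\subsection{Point configurations}
We refer to \cite[Chapter VI]{DO88} and \cite[Section 1]{CD12}. A \emph{configuration} is an ordered $n$-tuple $p=(p_1,\dots,p_n)$ of points of $\PP^{k-1}$, up to projective transformations. It is \emph{uniform} if any $k$ of the points are linearly independent. Let $\Conf(k,n)$ be the set of uniform configurations.

Let $I\subset[n]$ have $k$ elements, and let $P=(P_{ab})_{a\in I,\,b\notin I}$ be a matrix with nonzero entries. It defines a configuration $c_I(P)$: the $p_a$ with $a\in I$ form a basis, and
\[
p_b=\sum_{a\in I}P_{ab}\,p_a\qquad(b\notin I).
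\]
Two such matrices define the same configuration if and only if they differ by rescaling rows and columns. The configuration is uniform if and only if all square minors of $P$ are nonzero, and every uniform configuration arises in this way. The \emph{standard Cremona transformation} centered at $I$ is
\[
\Cr_I\big(c_I(P)\big)=c_I\big((P_{ab}^{-1})_{a,b}\big).
\]
We call a nonempty subset of $\Conf(k,n)$ \emph{stable} if it is closed under permutations of the points and under $\Cr_{[k]}$.

\begin{lemma}\label{lem:orbit}
Let $\OO\subset\Conf(k,n)$ be stable.

(1) If $k\ge3$ and $n-k\ge8$, then $\OO$ is infinite.

(2) If $(k,n)=(3,6)$, then $|\OO|\ge80$.
\end{lemma}
\begin{proof}
First let $k=3$. Let $X_p$ be the blow-up of $\PP^2$ at $p\in\OO$. The class $e_0$ of a line and the exceptional classes $e_1,\dots,e_n$ give a marking $\varphi_p:\Z^{1,n}\to\operatorname{Pic}X_p$. The Weyl group $\Weyl_n$ is generated by the transpositions of $e_1,\dots,e_n$ and the reflection in $e_0-e_1-e_2-e_3$.

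If $s$ is one of these generators, the corresponding transposition or Cremona transformation replaces $(X_p,\varphi_p)$ by a marked surface isomorphic to $(X_p,\varphi_ps)$. Since $\OO$ is stable, for each $w\in\Weyl_n$ there is $p_w\in\OO$ whose marked surface is isomorphic to $(X_p,\varphi_pw)$. If $p_w=p_{w'}$, then $w'w^{-1}$ lies in the subgroup $G_p\subset\Weyl_n$ of elements induced by automorphisms of $X_p$. Therefore
\[
|\OO|\ge[\Weyl_n:G_p].
\]
By the Main Theorem of \cite{CD12}, in characteristic zero and for $n\ge9$, this index is finite only if $n=9$ and $p$ is a Halphen set, or $n=10$ and $p$ is a Coble set. This proves (1) for $k=3$.

For general $k$, project $p_{k-2},\dots,p_{k+8}$ from the span of $p_1,\dots,p_{k-3}$. On matrices, this takes the submatrix with rows $k-2,k-1,k$ and columns $k+1,\dots,k+8$. The resulting map $\Conf(k,n)\to\Conf(3,11)$ commutes with permutations of these eleven points and with the Cremona transformation. So the image of $\OO$ is stable, hence infinite.

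Now let $(k,n)=(3,6)$ and $p=c_{[3]}(P)\in\OO$. A conic through the coordinate points has an equation $\sum_a\lambda_a/z_a=0$. Thus the six points lie on a conic if and only if $\det(P_{ab}^{-1})=0$. This is excluded because $\Cr_{[3]}(p)$ is uniform. So $X_p$ is a smooth cubic surface, and $|\Aut X_p|\le648$ by \cite[Section 9.5]{D12}. As $|\Weyl_6|=51840=80\cdot648$, we get (2).
\end{proof}

\section{Quivers with potentials of point configurations}\label{sec:config}

\subsection{The definition}
Fix $2\le k\le n-2$. For a $k$-subset $I\subset[n]$, let $Q_I$ be the quiver with vertex set $\{u,v\}\sqcup[n]$ and arrows
\[
u\xrightarrow{\ \alpha_a\ }a\xrightarrow{\ \beta_a\ }v\quad(a\in I),\qquad
v\xrightarrow{\ \gamma_b\ }b\xrightarrow{\ \delta_b\ }u\quad(b\notin I).
\]
Thus $Q_{k,n}=Q_{[k]}$. Put $x_a=\beta_a\alpha_a$ and $y_b=\delta_b\gamma_b$. Every cycle has length divisible by $4$, so every potential has the form
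\[
W=W_P+(\text{cycles of length}\ge8),\qquad W_P=\sum_{a\in I,\,b\notin I}P_{ab}\,y_bx_a .
\]

\begin{definition}
We call $P$ the \emph{leading matrix} of $W$. If its entries are nonzero, we call $c(W)=c_I(P)$ the \emph{configuration} of $W$.
\end{definition}

The configuration can be recovered from the Jacobian algebra. In particular it depends only on the right equivalence class of $W$.

\begin{lemma}\label{lem:torelli}
Let $W,W'$ be potentials on $Q_I$ whose leading matrices $P,P'$ have nonzero entries. Let $\phi:\J(Q_I,W)\to\J(Q_I,W')$ be a ring isomorphism fixing each vertex idempotent. Then $c(W')=c_I(\sigma(P))$ for an automorphism $\sigma$ of the field $\C$. If $\phi$ is $\C$-linear, then $c(W')=c(W)$.
\end{lemma}
\begin{proof}
The radical of a Jacobian algebra is the image of $\m$. So $\phi$ induces an isomorphism $\operatorname{gr}\phi$ of the graded rings associated with the $\m$-adic filtrations. In degree zero it gives a field automorphism at each vertex. Scalars commute with arrows and $Q_I$ is connected, so these automorphisms are all equal to a single $\sigma$. It is the identity if $\phi$ is linear.

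There are no parallel arrows, so $\operatorname{gr}\phi$ multiplies each arrow by a nonzero scalar. Let $\lambda_b$ be the scalar by which it multiplies $y_b$. In degree three, the paths from $a\in I$ to $u$ are the $y_b\beta_a$, and their only relation is
\[
\partial_{\alpha_a}W_P=\sum_bP_{ab}\,y_b\beta_a .
\]
Hence the row $(P'_{ab})_b$ is proportional to $(\sigma(P_{ab})\lambda_b)_b$ for every $a$.
\end{proof}

The next lemma allows us to ignore the long cycles when we compute leading matrices.

\begin{lemma}\label{lem:weight}
Let $\widetilde Q$ be a quiver whose arrows have weight $1$ or $2$. Suppose that parallel arrows have the same weight and that every cycle has weight at least $4$. Let $\widetilde W$ be a potential with quadratic part $S=\sum_j\lambda_j\eta_j\xi_j$, where $\lambda_j\ne0$ and each arrow of weight $2$ occurs exactly once. Let $\widetilde W_4$ be the part of $\widetilde W$ of weight $4$. Then the quartic part of the reduced part of $\widetilde W$ is right equivalent to the reduced part of $\widetilde W_4$.
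\end{lemma}
\begin{proof}
The splitting theorem gives an automorphism $\phi$ of $\cpa{\widetilde Q}$ with $\phi(\widetilde W)=S+W'$, where $W'$ involves only arrows of weight $1$. A path parallel to an arrow has at least the weight of that arrow, so $\phi$ does not lower weights. In the image of each arrow keep only the terms of the same weight. This defines an endomorphism $\phi_0$ with the same linear part as $\phi$, which is therefore an automorphism. Comparing terms of weight $4$ gives $\phi_0(\widetilde W_4)=S+W'_4$, where $W'_4$ is the quartic part of $W'$. The uniqueness of reduced parts finishes the proof.
\end{proof}

\begin{Theorem}\label{thm:compatible}
Let $W$ be a non-degenerate potential on $Q_I$. Then $c(W)$ is defined and uniform. Moreover:

(1) For $i\in I$ and $j\notin I$, we have $\mu_j\mu_i(Q_I,W)=(Q_{I'},W')$, where $I'=(I\setminus\{i\})\cup\{j\}$ and $c(W')=c(W)$.

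(2) After exchanging the names of $u$ and $v$, we have $\mu_v\mu_u(Q_I,W)=(Q_I,W')$, where $c(W')=\Cr_I(c(W))$.
\end{Theorem}
\begin{proof}
In both cases the first pre-mutation creates no $2$-cycle. So we may perform the two pre-mutations and then reduce. Let $\widetilde W$ be the potential before reduction. Give weight $2$ to the composite arrows and weight $1$ to all others. A cycle of length $l$ in $W$ becomes a cycle of weight $l$ in $\widetilde W$.

\medskip
(1) The composite arrows are $\xi=[x_i]:u\to v$ and $\eta=[y_j]:v\to u$, and the other arrows form $Q_{I'}$. Put $y_i=\alpha_i^*\beta_i^*$ and $x_j=\gamma_j^*\delta_j^*$. Below, $a$ runs over $I\setminus\{i\}$ and $b$ over $[n]\setminus(I\cup\{j\})$. We have
\[
\widetilde W_4=P_{ij}\,\eta\xi+\eta A+B\xi+\sum_{a,b}P_{ab}\,y_bx_a,
\]
where
\[
A=x_j+\sum_aP_{aj}x_a,\qquad B=y_i+\sum_bP_{ib}y_b .
\]
If $P_{ij}=0$, then $\widetilde W$ is already reduced and the $2$-cycle $\eta\xi$ survives. This contradicts non-degeneracy. Since $i$ and $j$ are arbitrary, all entries of $P$ are nonzero.

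The substitution $\xi\mapsto\xi-P_{ij}^{-1}A$, $\eta\mapsto\eta-P_{ij}^{-1}B$ shows that the reduced part of $\widetilde W_4$ is $\sum P_{ab}\,y_bx_a-P_{ij}^{-1}BA$. By Lemma \ref{lem:weight}, we may assume that $W'$ has the leading matrix
\[
P'_{ab}=P_{ab}-\frac{P_{aj}P_{ib}}{P_{ij}},\qquad
P'_{jb}=-\frac{P_{ib}}{P_{ij}},\qquad
P'_{ai}=-\frac{P_{aj}}{P_{ij}},\qquad
P'_{ji}=-\frac1{P_{ij}} .
\]
Since $p_j=P_{ij}p_i+\sum_aP_{aj}p_a$, these numbers are the coordinates of $p_b$ and $p_i$ in the basis formed by the $p_a$ and $-p_j$. Hence $c(W')=c(W)$.

Any $k$-subset of $[n]$ can be reached from $I$ by such exchanges. The points it indexes are then a basis, so $c(W)$ is uniform.

\medskip
(2) The composite arrows are $\xi_{ab}=[\alpha_a\delta_b]:b\to a$ and $\eta_{ab}=[\gamma_b\beta_a]:a\to b$, for $a\in I$ and $b\notin I$. The other arrows form $Q_I^{op}$, which is $Q_I$ with $u$ and $v$ exchanged. We have
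\[
\widetilde W_4=\sum_{a,b}\big(P_{ab}\,\eta_{ab}\xi_{ab}+\xi_{ab}\delta_b^*\alpha_a^*+\eta_{ab}\beta_a^*\gamma_b^*\big).
\]
The substitution $\xi_{ab}\mapsto\xi_{ab}-P_{ab}^{-1}\beta_a^*\gamma_b^*$, $\eta_{ab}\mapsto\eta_{ab}-P_{ab}^{-1}\delta_b^*\alpha_a^*$ gives the reduced part
\[
-\sum_{a,b}P_{ab}^{-1}\,\delta_b^*\alpha_a^*\beta_a^*\gamma_b^* .
\]
By Lemma \ref{lem:weight}, the configuration of $W'$ is $c_I\big((-P_{ab}^{-1})\big)=\Cr_I(c(W))$.
\end{proof}

\begin{corollary}\label{cor:stable}
Let $W$ be a non-degenerate potential on $Q_{k,n}$. Then
\[
\OO(W)=\{c(W^\ell):\ell\text{ is a mutation loop of }Q_{k,n}\}
\]
is a stable subset of $\Conf(k,n)$.
\end{corollary}
\begin{proof}
Part (2) of the theorem gives a mutation loop which acts by $\Cr_{[k]}$. Given a permutation $\pi$ of $[n]$, use part (1) to pass to $Q_{\pi([k])}$, and identify this quiver with $Q_{k,n}$ by $\pi$. This loop replaces $(p_l)_l$ by $(p_{\pi(l)})_l$. Both loops can be applied to any $W^\ell$.
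\end{proof}

\subsection{Non-degeneracy and finite dimension}
In this subsection $Q=Q_{3,6}$. We call a $3\times3$ matrix $P$ \emph{general} if all its square minors are nonzero and $\det(P_{ab}^{-1})\ne0$. As in the proof of Lemma \ref{lem:orbit}, this means that no three of the six points are collinear and that they do not lie on a conic. Equivalently, their blow-up is a smooth cubic surface.

\begin{lemma}\label{lem:finite}
A potential on $Q_{3,6}$ with general leading matrix is Jacobi-finite.
\end{lemma}
\begin{proof}
We first work in the quotient $\Lambda$ of the ordinary path algebra by the cyclic derivatives of $W_P$. Let $X$ and $Y$ be the spaces with bases $x_1,x_2,x_3$ and $y_4,y_5,y_6$. For $a\le3<b$ put
\[
p_a=x_a,\qquad p_b=\sum_aP_{ab}x_a,\qquad q_a=\sum_bP_{ab}y_b,\qquad q_b=y_b .
\]
Any three of the $p_l$ form a basis of $X$, and any three of the $q_l$ form a basis of $Y$. The cyclic derivatives of $W_P$ are $q_a\beta_a$, $\alpha_aq_a$, $p_b\delta_b$ and $\gamma_bp_b$. Hence in $\Lambda$
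\begin{equation}\label{eq:pq}
q_lp_l=0,\qquad p_lq_l=0\qquad(1\le l\le6).
\end{equation}

\textbf{Step 1:} We claim that $xyx'=x'yx$ and $yxy'=y'xy$ in $\Lambda$ for all $x,x'\in X$ and $y,y'\in Y$.

Let $\lambda$ be a linear form on $\Lambda$. As $\dim X=3$, there is a linear map $f:Y\to X$ with
\[
\lambda(xyx'-x'yx)=\det(x,f(y),x').
\]
By \eqref{eq:pq} the left side vanishes for $x=p_l$, $y=q_l$ and all $x'$. So $f(q_l)\in\C p_l$ for every $l$. Write $f(y_b)=s_bp_b$. For distinct $a,a'\le3$, the coefficient of $x_{a'}$ in $f(q_a)$ must vanish. If $a''$ is the third index, this says
\[
0=\sum_bs_bP_{ab}P_{a'b}=\sum_bP_{a''b}^{-1}\cdot s_bP_{1b}P_{2b}P_{3b}.
\]
The matrix $(P_{ab}^{-1})$ is invertible, so all $s_b$ vanish and $f=0$. This proves the first identity. The second follows by exchanging $X$ with $Y$ and $P$ with its transpose.

\medskip
\textbf{Step 2:} By Step 1 and \eqref{eq:pq}, the algebra $e_u\Lambda e_u$ is a quotient of
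\[
\Big(\bigoplus_{d\ge0}S^dY\otimes S^dX\Big)\Big/\big(q_l\otimes p_l:1\le l\le6\big).
\]
The ring on the left is the coordinate ring of the Segre variety $\PP^2\times\PP^2$. A nonzero linear form on $X$ kills at most two of the $p_l$, and a nonzero linear form on $Y$ kills at most two of the $q_l$. So the six elements $q_l\otimes p_l$ have no common zero on the Segre variety, and the quotient is finite dimensional by the Nullstellensatz. Every path of length three meets $u$. Hence for some $N$ all paths of length $N$ vanish in $\Lambda$.

\medskip
\textbf{Step 3:} Let $W$ have leading matrix $P$. Its cyclic derivatives differ from those of $W_P$ by longer paths. By Step 2, every path of length $N$ is therefore congruent to an element of $\m^{N+1}$ modulo the Jacobian ideal of $W$. This ideal is closed, so it contains $\m^N$.
\end{proof}

\begin{Theorem}\label{thm:cubic}
A potential on $Q_{3,6}$ is non-degenerate if and only if its leading matrix is general. All non-degenerate potentials on $Q_{3,6}$ are Jacobi-finite.
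\end{Theorem}
\begin{proof}
If $W$ is non-degenerate, then $c(W)$ and $\Cr_{[3]}(c(W))$ are uniform by Theorem \ref{thm:compatible}. So $P$ is general, and Lemma \ref{lem:finite} applies. Conversely, let $P$ be general.

\medskip
\textbf{Step 1:} We show that $W_P$ is non-degenerate. The argument is a graded variant of the proof in \cite[Section 8]{DWZ08} that rigid QPs are non-degenerate.

Give all arrows degree $1$. Then $W_P$ has degree $4$, and the finite dimensional space $\Def(Q,W_P)$ is concentrated in degrees $\ge4$. Suppose that a sequence of mutations produces a $2$-cycle, and let $(Q',W')$ be the first QP in which this happens. It is reduced, Jacobi-finite and without loops. By Subsection \ref{subsec:QP} we may assume that $W'$ is homogeneous of degree $4$ and that $\Def(Q',W')$ is concentrated in degrees $\ge4$.

Each cyclic derivative of $W'$ lies in $\m^2$ and has distinct end points. So the cycles occurring in elements of the Jacobian ideal have length at least three. Thus every $2$-cycle is nonzero in $\Def(Q',W')$, and so has degree at least $4$.

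Let $Q''$ be the full subquiver on two vertices joined by a $2$-cycle. Its cycles of length greater than two are products of at least two $2$-cycles, so they have degree at least $8$. Since $W'$ is reduced and of degree $4$, no cycle of $Q''$ occurs in $W'$. Killing the other vertices therefore gives a surjection $\J(Q',W')\to\cpa{Q''}$. The target is infinite dimensional, a contradiction.

\medskip
\textbf{Step 2:} Let $W=\sum_{d\ge1}W^{(4d)}$, where $W^{(4d)}$ is the part of length $4d$ and $W^{(4)}=W_P$. Put $W_z=\sum_dz^{d-1}W^{(4d)}$, and fix a sequence of mutations. Apply Lemma \ref{lem:regular} at each step of this sequence for $W_0=W_P$. Along the family $W_z$, the successive polynomials $D$ become rational functions of $z$ which are regular and nonzero at $z=0$. So for some $z\ne0$, the QP $(Q,W_z)$ stays $2$-acyclic along the sequence.

The rescaling $\alpha_a\mapsto z\alpha_a$ takes $W$ to $zW_z$. Multiplication of a potential by a nonzero scalar commutes with mutation up to right equivalence, as one sees by rescaling the reversed arrows. So $(Q,W)$ also stays $2$-acyclic along the sequence.
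\end{proof}

\subsection{The non-uniqueness}
We now disprove Conjecture A. Since we distinguish the Jacobian algebras themselves, it does not matter how the quivers are identified.

\begin{Theorem}\label{thm:nonunique}
Let $W$ be any non-degenerate potential on $Q=Q_{k,n}$.

(1) If $k\ge3$ and $n-k\ge8$, then the algebras $\J(Q,W^\ell)$, where $\ell$ runs over the mutation loops of $Q$, fall into infinitely many isomorphism classes.

(2) If $(k,n)=(3,6)$, then for some mutation loop $\ell$ the algebra $\J(Q,W^\ell)$ is isomorphic neither to $\J(Q,W)$ nor to its opposite.
\end{Theorem}
\begin{proof}
Let $V,V'$ be non-degenerate potentials on $Q$ with isomorphic Jacobian algebras. These algebras are basic and semiperfect. After composing with an inner automorphism, we may therefore assume that the isomorphism permutes the vertex idempotents. The permutation is an automorphism of $Q$. By Lemma \ref{lem:torelli}, $c(V')$ is the configuration of the pullback of $V$ along an automorphism of $Q$.

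The opposite algebra of $\J(Q,V)$ is $\J(Q^{op},V^{op})$. Exchanging $u$ and $v$ identifies $Q^{op}$ with $Q$ and turns $V^{op}$ into a potential with the same leading matrix as $V$. So anti-isomorphisms give no further configurations. Thus at most $|\Aut Q|$ configurations come from non-degenerate potentials whose Jacobian algebra is isomorphic to $\J(Q,V)$ or to its opposite.

In case (1), the set $\OO(W)$ is infinite by Corollary \ref{cor:stable} and Lemma \ref{lem:orbit}. In case (2), it has at least $80$ elements, while $|\Aut Q|=2\cdot3!\cdot3!=72$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Categorification}\label{subsec:cat}
Let $(Q,W)$ be non-degenerate, with complete Ginzburg dg algebra $\Gamma=\Gamma(Q,W)$. The generalized cluster category $\CC=\CC_{(Q,W)}$ is the idempotent completion of $\operatorname{per}\Gamma/\mathcal D_{fd}\Gamma$. If $W$ is Jacobi-finite, then $\CC$ is Hom-finite and $2$-Calabi--Yau, and the image $T=\bigoplus_iT_i$ of $\Gamma$ is a cluster tilting object \cite{A09}. The following facts hold without this assumption.

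\begin{itemize}
\item[(a)] The endomorphism algebra of $T$ is $\J(Q,W)$ \cite[Section 2]{P11}.
\item[(b)] A right equivalence induces a triangle equivalence which preserves the $T_i$. A sequence of mutations $\mu$ induces a triangle equivalence $\CC_{\mu(Q,W)}\to\CC$ which sends the canonical summands to the mutated objects $\mu(T)_i$ \cite[Lemma 2.9, Theorem 3.2]{KY11}. Each mutation of $T$ is the cone of a minimal left approximation, and also the cocone of a minimal right approximation \cite[Section 2.6]{P11}.
\item[(c)] The isomorphism classes of the objects $\mu(T)_i$ correspond bijectively to the cluster variables $\mu(\mathbf x)_i$ of $\A_Q$, where $\mathbf x$ is the initial cluster \cite{CKLP13}. We write $T_z$ for the object corresponding to a cluster variable $z$.
\item[(d)] The functor $\operatorname{RHom}_\Gamma(-,\Gamma)$ induces a contravariant triangle equivalence $\CC\to\CC_{(Q^{op},W^{op})}$ which preserves the $T_i$. Indeed $\Gamma^{op}\cong\Gamma(Q^{op},W^{op})$, and the functor preserves $\mathcal D_{fd}$ by the $3$-Calabi--Yau property.
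\end{itemize}

\subsection{Auto-equivalence groups and cluster automorphism groups}
Let $Q$ be connected, and let $\A_Q$ have trivial coefficients. By \cite{ASS12}, its cluster automorphisms are the maps $\mathbf x_i\mapsto\mu(\mathbf x)_{\iota(i)}$, where $\iota$ is an isomorphism from $Q$ or from $Q^{op}$ to $\mu(Q)$. In particular, a mutation loop $\ell$ defines a cluster automorphism $f_\ell$.

A covariant or contravariant triangle auto-equivalence $F$ of $\CC$ \emph{induces} the cluster automorphism $f$ if $F(T_z)\cong T_{f(z)}$ for all initial cluster variables $z$. By (b), the same then holds for all cluster variables. Hence we have subgroups
\[
\Aut_T(\CC)\subset\Aut_T^{\mathrm{add}}(\CC)\subset\Aut(\A_Q),
\]
formed by the automorphisms induced by $\C$-linear equivalences and by arbitrary additive equivalences, respectively. Conjecture B states that $\Aut_T(\CC)=\Aut(\A_Q)$.

\begin{Theorem}\label{thm:index}
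Let $W$ be any non-degenerate potential on $Q=Q_{k,n}$, and let $\CC=\CC_{(Q,W)}$.

(1) If $k\ge3$ and $n-k\ge8$, then $\Aut_T(\CC)$ has infinite index in $\Aut(\A_Q)$.

(2) If $(k,n)=(3,6)$, then $\CC$ is Hom-finite and $\Aut_T(\CC)$ has index at least $80$. If the leading matrix of $W$ is rational, then $\Aut_T^{\mathrm{add}}(\CC)$ also has index at least $80$.
\end{Theorem}
\begin{proof}
By (a) and (b), the endomorphism algebra of $\bigoplus_iT_{f_\ell(\mathbf x_i)}$ is $\J(Q,W^\ell)$, and the $i$-th summand corresponds to the vertex $i$. Suppose that $f_{\ell'}=hf_\ell$, where $h$ is induced by $F$. Then $F$ gives a ring isomorphism or anti-isomorphism
\[
\J(Q,W^\ell)\longrightarrow\J(Q,W^{\ell'})
\]
which fixes each vertex idempotent. It cannot be an anti-isomorphism, because $Q$ has arrows but no $2$-cycles. If $F$ is linear, Lemma \ref{lem:torelli} gives $c(W^\ell)=c(W^{\ell'})$. Therefore
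\begin{equation}\label{eq:index}
[\Aut(\A_Q):\Aut_T(\CC)]\ge|\OO(W)| .
\end{equation}
With Corollary \ref{cor:stable}, Lemma \ref{lem:orbit} and Theorem \ref{thm:cubic}, this proves everything except the last assertion.

Suppose that the leading matrix is rational. Permutations and Cremona transformations preserve rationality. So the rational configurations in $\OO(W)$ form a stable set, which has at least $80$ elements. They are fixed by all automorphisms of $\C$. Hence, by Lemma \ref{lem:torelli}, mutation loops with different rational configurations lie in different cosets of $\Aut_T^{\mathrm{add}}(\CC)$.
\end{proof}

Rational general matrices exist, because generality is a nonempty Zariski open condition. By Theorem \ref{thm:cubic}, each of them gives a non-degenerate potential $W_P$. So Conjecture B is false whether or not the functors are required to be linear.

\begin{remark}\label{rem:large}\normalfont
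The index is unbounded among Hom-finite categories. Let $W$ be non-degenerate on $Q_{2,n}$, and define $X,Y,p_l,q_l$ as in Lemma \ref{lem:finite}. The relations \eqref{eq:pq} hold for all $l\in[n]$. For $l\ne l'$, the elements $p_l,p_{l'}$ span $X$, so $q_lXq_{l'}=0$. The $q_{l'}$ with $l'\ne l$ span $Y$, so $YXY=0$. By Step 3 of that lemma, $W$ is Jacobi-finite.

An automorphism of $\PP^1$ is determined by the images of three points. So permuting the points of $c(W)$ gives at least $(n-3)!$ configurations. By \eqref{eq:index}, the index of $\Aut_T(\CC)$ is at least $(n-3)!$.
\end{remark}

\subsection{Generic potentials}
We now let $Q$ be an arbitrary $2$-acyclic quiver. A potential \emph{has independent coefficients} if its coefficients, indexed by all cycles of $Q$ up to rotation, are algebraically independent over $\Q$. Such potentials exist, since there are only countably many cycles. A potential is \emph{generic} if it is right equivalent to one with independent coefficients.

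\begin{lemma}\label{lem:generic}
If $W$ is generic, then $\mu_i(Q,W)$ is $2$-acyclic and its potential is generic. In particular, generic potentials are non-degenerate.
\end{lemma}
\begin{proof}
We may assume that $W$ has independent coefficients. Apply Lemma \ref{lem:regular} to any non-degenerate potential. The resulting polynomial is nonzero, so it does not vanish at $W$. Hence $\mu_i(Q,W)$ is $2$-acyclic.

Let $Q'=\mu_i(Q)$, and choose a potential $V'$ on $Q'$ with independent coefficients. By what we have just shown, $\mu_i(Q',V')=(Q,V)$ for some $V$. Then $\mu_i(Q,V)$ is right equivalent to $(Q',V')$. Let $D$ and $H$ be given by Lemma \ref{lem:regular} for this $V$. We have $D(W)\ne0$, so $\mu_i(Q,W)$ is represented by $H(W)$. Also $\psi(H(V))=V'$ for some right equivalence $\psi$.

Let $\phi$ be the continuous endomorphism of $\cpa{Q'}$ which fixes the vertices and sends each arrow to a series in all the paths parallel to it. We choose the family $\mathbf s$ of coefficients of these series to be algebraically independent over the field generated by the coefficients of $W$. The linear part of $\phi$ is then invertible, so $\phi$ is an automorphism. It remains to show that $\phi(H(W))$ has independent coefficients.

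Each of these coefficients is the value at $(\phi,W)$ of a universal element of $\Q[\mathbf s,\mathbf t,D^{-1}]$. Evaluation at $(\phi,W)$ is injective on this ring. So if a polynomial $R$ over $\Q$ vanishes on the coefficients of $\phi(H(W))$, it vanishes on the universal elements. Evaluating at $(\psi,V)$, we find that $R$ vanishes on the coefficients of $V'$. Hence $R=0$.
\end{proof}

For an automorphism $\sigma$ of $\C$, an additive functor $F$ is \emph{$\sigma$-semilinear} if $F(\lambda g)=\sigma(\lambda)F(g)$ for all scalars $\lambda$ and morphisms $g$.

\begin{Theorem}\label{thm:generic}
Let $Q$ be a connected $2$-acyclic quiver, $W$ a generic potential and $\CC=\CC_{(Q,W)}$. Every cluster automorphism of $\A_Q$ is induced by a covariant or contravariant triangle auto-equivalence of $\CC$ which is $\sigma$-semilinear for some $\sigma$. In particular,
\[
\Aut_T^{\mathrm{add}}(\CC)=\Aut(\A_Q).
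\]
\end{Theorem}
\begin{proof}
By (b) we may assume that $W$ has independent coefficients. First let $f=f_\ell$ for a mutation loop $\ell=(\mu,\iota)$. By Lemma \ref{lem:generic}, $W^\ell$ is right equivalent to a potential $W'$ with independent coefficients.

The coefficients of $W$ and of $W'$ are algebraically independent families with the same countable index set. Each extends to a transcendence basis of $\C$ by adding a set of the cardinality of the continuum. So there is an automorphism $\sigma$ of $\C$ with $\sigma(W)=W'$.

Applying $\sigma$ to the coefficients of paths gives a semilinear isomorphism of dg rings $\Gamma(Q,W)\to\Gamma(Q,W')$. The induced equivalence of derived categories preserves perfect modules and modules with finite dimensional total cohomology. So it gives a $\sigma$-semilinear triangle equivalence $\CC\to\CC_{(Q,W')}$ which preserves the $T_i$. Composing with the equivalences of (b), we obtain
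\[
\CC\longrightarrow\CC_{(Q,W')}\longrightarrow\CC_{(Q,W^\ell)}\xrightarrow{\ \iota\ }\CC_{\mu(Q,W)}\longrightarrow\CC .
\]
This functor sends $T_i$ to $\mu(T)_{\iota(i)}$, so it induces $f$.

If $f$ is given by an isomorphism $\iota:Q^{op}\to\mu(Q)$, start with the contravariant equivalence $\CC\to\CC_{(Q^{op},W^{op})}$ of (d). The potential $W^{op}$ has independent coefficients, and the pullback of the potential of $\mu(Q,W)$ to $Q^{op}$ is generic. So the same argument applies.
\end{proof}

For a generic potential on $Q_{3,11}$, Theorems \ref{thm:index} and \ref{thm:generic} both apply. Every cluster automorphism is then induced by a triangle auto-equivalence, but only those in a subgroup of infinite index are induced by a linear one.

\end{document}
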